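# A short proof of polynomiality for reflection factorizations in $G(r,s,n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polak and Ross proved that connected reflection factorizations in $G(r,s,n)$ have the same polynomial structure as Hurwitz numbers. We reprove this in under a page. The key is a short group-ring lemma: the number of connected factorizations of $\omega$ is unchanged when $\omega$ is multiplied by a diagonal element of determinant $1$. As in the original proof, the only outside input is the classical case of $S_n$. An optional appendix proves that case too, including both degree bounds, without algebraic geometry or character theory.

## 1. The theorem

Let $s\mid r$, put $q=r/s$, and let $C_q$ be the group of $q$th roots of unity. The group $G=G(r,s,n)$ consists of the $n\times n$ monomial matrices whose nonzero entries lie in $C_r$ and have product in $C_q$.

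For $\omega\in G$, let $\phi(\omega)$ be that product and let $\pi(\omega)\in S_n$ be the underlying permutation. Put $\delta(\omega)=1$ if $\phi(\omega)=1$, and $\delta(\omega)=0$ otherwise.

The kernel $K$ of the homomorphism $(\pi,\phi):G\to S_n\times C_q$ consists of the diagonal elements of determinant $1$, so $|K|=r^{n-1}$. Let $K_{ij}\subseteq K$ be the subgroup, of order $r$, whose diagonal entries are $1$ outside positions $i$ and $j$. The reflections of $G$ are:

* the elements of the cosets $K_{ij}\,(ij)$, where $(ij)$ is the matrix of a transposition;
* the diagonal matrices with one diagonal entry in $C_q\setminus\{1\}$ and the others equal to $1$.

A tuple of reflections $(\rho_1,\dots,\rho_m)$ is *connected* if the transpositions among the $\pi(\rho_k)$ are the edges of a connected graph on $\{1,\dots,n\}$. Let $\tilde f^\omega_m$ be the number of connected tuples with $\rho_m\cdots\rho_1=\omega$.

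The case $S_n=G(1,1,n)$ is classical. It was conjectured in [GJVn] and follows from the ELSV formula [ELSV] and Hurwitz's genus-zero formula [GJ].

**Theorem A.** *Let $\sigma\in S_n$ have cycle type $(n_1,\dots,n_\ell)$, and put $g=\frac12(m-n-\ell+2)$. Then $\tilde f^\sigma_m=0$ unless $g\in\mathbb Z_{\ge0}$, in which case*
$$\tilde f^\sigma_m=m!\prod_{i=1}^\ell\frac{n_i^{n_i+1}}{n_i!}\;P_{g,\ell}(n_1,\dots,n_\ell).$$
*Here $P_{0,\ell}=n^{\ell-3}$ for $\ell=1,2$. Every other $P_{g,\ell}$ is a symmetric polynomial over $\mathbb Q$ whose terms have degrees in $[2g-3+\ell,\,3g-3+\ell]$.*

Define integers $c^\delta_j$ by $c_0^\delta=\delta$ and $c^\delta_{j+1}=(q-1)^j-c^\delta_j$, with $0^0=1$.

**Theorem 1** (Polak–Ross [PR, Theorem 3.4]). *Fix $r$ and $s$. Let $\omega\in G(r,s,n)$, let $\pi(\omega)$ have cycle type $(n_1,\dots,n_\ell)$, and put $g=\frac12(m-n-\ell+2)\in\frac12\mathbb Z$. Then*
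$$\tilde f^\omega_m=m!\prod_{i=1}^\ell\frac{n_i^{n_i+1}}{n_i!}\;Q^{\delta(\omega)}_{g,\ell}(n_1,\dots,n_\ell),$$
*where*
$$Q^\delta_{g,\ell}=\sum_{\gamma\in\mathbb Z,\ 0\le\gamma\le g} r^{2\gamma+\ell-1}\,\frac{c^\delta_{2g-2\gamma}}{(2g-2\gamma)!}\,(n_1+\dots+n_\ell)^{2g-2\gamma}\,P_{\gamma,\ell}.\tag{1}$$
*If $2g-2+\ell>0$, then $Q^0_{g,\ell}$ and $Q^1_{g,\ell}$ are symmetric polynomials over $\mathbb Q$ whose terms have degrees in $[2g-3+\ell,\,3g-3+\ell]$.*

**Relation to the printed statement.** Theorem 1 includes half-integer $g$. It also makes two necessary corrections to the statement in the arXiv version of [PR].

1. That statement has the prefactor $m!/r^{n-1}$. The polynomial defined in its proof is exactly $r^{n-1}Q^\delta_{g,\ell}$, so the two formulas agree, but its coefficients depend on $n$. The powers of $r$ must be cancelled to obtain one polynomial for all $n$. For example, when $(g,\ell,\delta)=(0,3,1)$, the printed normalization would require a polynomial with values $r^{n_1+n_2+n_3+1}$.
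2. Polynomiality requires $2g-2+\ell>0$, already for $S_n$. Formula (1) holds in the remaining cases too.

**Previous work.** Bini, Goulden and Jackson [BGJ] studied the case $G(2,1,n)$. Polak and Ross deduce Theorem 1 from Theorem A and a comparison formula, equation (2) below, which they call the technical heart of their paper. To prove it, they:

* encode factorizations by decorated graphs and develop ordered edge walks [PR, Propositions 2.7 and 2.9];
* order the walks by a case analysis [PR, Lemma 3.2];
* solve the resulting triangular system for the edge labels.

Douvropoulos, Lewis and Morales [DLM] prove a finer comparison, for factorizations that generate the whole group. Connected counts follow from it together with the description of the subgroups generated by connected sets of reflections. For $G(r,1,n)$, an ELSV-type formula is obtained in [FGK] from cut-and-join equations. The recent preprint [CJ] studies such equations for $G(r,s,n)$; I have not seen its full text.

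**What is new.** The new step is the proof of Lemma 2, which reduces (2) to a direct count. It uses no ordered walks, no equations for labels, no classification of subgroups and no generating functions. The commutation fact behind it is familiar from Jucys–Murphy elements of wreath products [W], but I have not seen it applied in this way.

Section 2 is a complete proof from the same input as [PR]. The appendix is needed only by a reader who does not wish to quote Theorem A.

## 2. The proof

**Lemma 2.** *For all $k\in K$ and $\omega\in G$, we have $\tilde f^{k\omega}_m=\tilde f^\omega_m$.*

*Proof.* In the group ring $\mathbb Z[G]$, let $X_{ij}$ be the sum of the elements of $K_{ij}(ij)$. Call the $X_{ij}$ and the individual diagonal reflections *blocks*. Each reflection occurs in exactly one block. Hence $\sum_\omega\tilde f^\omega_m\,\omega$ is the sum of the products $B=B_m\cdots B_1$ over all sequences of blocks whose pairs $ij$ form a connected graph. It suffices to show that $kB=B$ for each such product.

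Every $k\in K$ commutes with every block, because diagonal matrices commute and $k(ij)k^{-1}\in K_{ij}(ij)$. Also, $kX_{ij}=X_{ij}$ for $k\in K_{ij}$. So if $X_{ij}$ occurs in $B$ and $k\in K_{ij}$, we can slide $k$ along the product until $X_{ij}$ absorbs it. This gives $kB=B$.

These subgroups $K_{ij}$ generate $K$, since the graph is connected and $K_{ih}\subseteq K_{ij}K_{jh}$. ∎

*Proof of Theorem 1.* By Lemma 2, $r^{n-1}\tilde f^\omega_m$ counts the connected tuples with product in $K\omega$. Whether a tuple is counted depends only on the images of its entries in $S_n\times C_q$. Such an image has one of two forms:

* $(\tau,1)$ with $\tau$ a transposition, which is the image of $r$ reflections;
* $(1,z)$ with $z\ne1$, which is the image of $n$ reflections.

There are $c_j^{\delta(\omega)}$ sequences of $j$ elements of $C_q\setminus\{1\}$ with product $\phi(\omega)$. Indeed, a sequence of length $j$ extends, uniquely, to such a sequence of length $j+1$ exactly when its own product is not $\phi(\omega)$. (This recursion also appears in [PR, Proposition 3.3].)

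Choosing the $j$ positions of the diagonal reflections, we get
$$r^{n-1}\tilde f^\omega_m=\sum_{j=0}^m\binom mj\,n^j\,c_j^{\delta(\omega)}\;r^{m-j}\,\tilde f^{\pi(\omega)}_{m-j}.\tag{2}$$

Now apply Theorem A. The $j$th term has genus $\gamma=g-j/2$, and $r^{m-j}/r^{n-1}=r^{2\gamma+\ell-1}$. This gives the stated formula, with $Q$ as in (1).

Finally, suppose $2g-2+\ell>0$. If $\gamma=0$ and $\ell\le2$, the summand of (1) is a constant times $(n_1+\dots+n_\ell)^{2g-3+\ell}$, whose exponent is a nonnegative integer. Every other summand is a symmetric polynomial with degrees in
$$2g-2\gamma+[2\gamma-3+\ell,\;3\gamma-3+\ell]\ \subseteq\ [2g-3+\ell,\;3g-3+\ell].\qquad∎$$

## Appendix. Theorem A without the ELSV formula

Polynomiality for $S_n$ was first proved without the ELSV formula in [DKOSS]. Steps 1 and 2 below specialize the method of Bychkov, Dunin-Barkowski, Kazarian and Shadrin [BDKS1, BDKS2]. They use the operators of [OP], whose one required property we verify directly.

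Step 3 proves the lower degree bound. It uses the symmetrized cut-and-join equation as in [GJVk, MZ]. Those papers take the degree bounds from the ELSV formula, which we replace by an argument about poles.

Write $\mu=(\mu_1,\dots,\mu_\ell)$ for the cycle type of $\sigma$, and put
$$\chi=2g-2+\ell=m-n,\qquad h_g(\mu)=\tilde f^\sigma_m/m!.$$
Set $h_g(\mu)=0$ if some $\mu_i\le0$.

Each transposition either joins two cycles of the partial product or cuts one. Counting cycles shows that $g$ is the number of joins minus $n-1$. The $n-1$ factors that merge components of the graph are joins, so $g\in\mathbb Z_{\ge0}$.

On power series in $p_1,p_2,\dots$, put $\alpha_{-k}=p_k$ and $\alpha_k=k\,\partial/\partial p_k$ for $k>0$, and $\alpha_0=0$. The cut-and-join operator [GJ] is
$$\Delta=\tfrac12\sum_{i,j\ge1}(\alpha_{-i}\alpha_{-j}\alpha_{i+j}+\alpha_{-i-j}\alpha_i\alpha_j).$$
It sends $p_\sigma=\prod p_{\mu_i}$ to the sum of $p_{\tau\sigma}$ over all transpositions $\tau$. By the exponential formula, $Z=e^{u\Delta}e^{p_1/u}$ satisfies
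$$\log Z=\sum_{g,\ell,\mu}\frac{u^\chi}{\ell!}\,h_g(\mu)\prod_i\frac{p_{\mu_i}}{\mu_i}.$$

### Step 1. A closed formula

Let $\varsigma(z)=e^{z/2}-e^{-z/2}$, and define
$$V_\pm=\exp\sum_{\pm k>0}\frac{\varsigma(kb)}k\,w^k\alpha_k,\qquad V(b,w)=V_-V_+,\qquad E_a(b)=[w^a]\,\frac{V-1}{\varsigma(b)}.$$
We claim that
$$\alpha_a\,e^{u\Delta}=e^{u\Delta}E_a(au)\qquad(a\in\mathbb Z).\tag{3}$$

Write $\beta_k=w^k\alpha_k$, $\varsigma_k=\varsigma(kb)$ and $\kappa_k=\cosh(kb/2)$. The operator $\Delta$ has the same expression in the $\beta_k$ as in the $\alpha_k$. Let $\{Y\}$ denote $V_-YV_+$, with the factors of negative index in $Y$ written on the left.

For $k>0$ we have $V_+\beta_{-k}=(\beta_{-k}+\varsigma_k)V_+$ and $\beta_kV_-=V_-(\beta_k+\varsigma_k)$. Therefore
$$[V,\Delta]=\Big\{\tfrac12\sum_{i,j\in\mathbb Z}\varsigma_{i+j}\beta_i\beta_j+\tfrac12\sum_{i,j\ge1}\varsigma_i\varsigma_j(\beta_{i+j}-\beta_{-i-j})\Big\}.$$
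Use $\varsigma_{i+j}=\varsigma_i\kappa_j+\kappa_i\varsigma_j$ and the geometric sum $\frac12\sum_{i=1}^{k-1}\varsigma_i\varsigma_{k-i}=k\kappa_k-\varsigma_k\kappa_1/\varsigma_1$. With all sums now over $\mathbb Z$, this gives
$$[V,\Delta]=\Big\{\sum_i\varsigma_i\beta_i\sum_j\kappa_j\beta_j+\sum_k\Big(k\kappa_k-\frac{\kappa_1}{\varsigma_1}\varsigma_k\Big)\beta_k\Big\}=\varsigma_1\,\partial_b\,w\partial_w\frac V{\varsigma_1}.$$
Thus $[E_a,\Delta]=a\,\partial_bE_a$. So $e^{u\Delta}E_a(au)e^{-u\Delta}$ is independent of $u$, and it equals $E_a(0)=\alpha_a$. This proves (3).

Since $e^{u\Delta}$ preserves constant terms, (3) gives, for every $\mu\in\mathbb Z^\ell$,
$$e^{\epsilon_1\alpha_{\mu_1}}\cdots e^{\epsilon_\ell\alpha_{\mu_\ell}}Z\,\big|_{p=0}=e^{\epsilon_1E_{\mu_1}(u\mu_1)}\cdots e^{\epsilon_\ell E_{\mu_\ell}(u\mu_\ell)}e^{p_1/u}\big|_{p=0}.$$
We extract the coefficient of $\epsilon_1\cdots\epsilon_\ell$ from the logarithm of each side.

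On the left, the logarithm is $\log Z$ evaluated at $p_k=k\sum_{\mu_i=k}\epsilon_i$, plus a term $\mu_i\epsilon_i\epsilon_j$ for each $i<j$ with $\mu_i=-\mu_j>0$.

On the right, $V_+$ shifts $p_k$ by $\varsigma(kb)w^k$, so
$$V(b_1,w_1)\cdots V(b_\ell,w_\ell)\,e^{p_1/u}\big|_{p=0}=\prod_ie^{w_i\varsigma(b_i)/u}\prod_{i<j}e^{L_{ij}},$$
where
$$L_{ij}=\sum_{k\ge1}\frac{\varsigma(kb_i)\varsigma(kb_j)}k\Big(\frac{w_i}{w_j}\Big)^k.$$
Expand $\prod(1+(e^{L_{ij}}-1))$ as a sum over simple graphs $\Gamma$ on $\{1,\dots,\ell\}$. Taking the logarithm keeps the connected graphs. The scalar subtracted in the definition of $E_a$ affects only terms linear in $\epsilon$. Hence, for $\ell\ge2$ and all $\mu\in\mathbb Z^\ell$,
$$\sum_gu^\chi h_g(\mu)=[w^\mu]\prod_i\frac{e^{w_i\varsigma(b_i)/u}}{\varsigma(b_i)}\sum_{\Gamma\text{ connected}}\ \prod_{ij\in\Gamma}(e^{L_{ij}}-1)\bigg|_{b=u\mu},\tag{4}$$
except that $k$ must be added on the left when $\mu=(k,-k)$ with $k>0$. Every vertex lies on an edge, so the right side has no pole at $b_i=0$.

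**The case $\ell=1$.** The same computation gives $\sum_gu^{2g-1}h_g(n)=\varsigma(nu)^{n-1}/(u^nn!)$. Thus
$$P_{g,1}(n)=n^{2g-2}\,[z^{2g}]\,(\varsigma(z)/z)^{n-1}.$$
The last factor is a polynomial in $n$ of degree at most $g$. This proves Theorem A for $\ell=1$.

**The case $(g,\ell)=(0,2)$.** Formula (4) gives
$$h_0(a,c)=\sum_{k=1}^akT_k,\qquad T_k=\frac{a^{a-k}c^{c+k}}{(a-k)!\,(c+k)!}.$$
Put $T_{a+1}=0$. Since $(a+c)kT_k=a(c+k)T_k-a(c+k+1)T_{k+1}$, the sum telescopes and gives $P_{0,2}=1/(a+c)$.

From now on, $\ell\ge2$ and $\chi>0$.

### Step 2. Polynomiality and the upper bound

Put
$$x=we^{-w},\qquad t=\frac1{1-w},\qquad D=x\partial_x=tw\,\partial_w=t^2(t-1)\partial_t.$$
Lagrange inversion says that $[x^a]\,t\psi(w)=[w^a]\,e^{aw}\psi(w)$ for every Laurent series $\psi$ and every $a\in\mathbb Z$. In particular, $t=\sum_{a\ge0}a^ax^a/a!$. Note also that $D^kt$ is a polynomial in $t$ with lowest degree $k+1$ and highest degree $2k+1$.

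The expression after $[w^\mu]$ in (4) is $e^{\sum\mu_iw_i}$ times a linear combination of products of:

* vertex factors $u^e\mu_i^{e+1}w_i$ with $e\ge2$;
* edge factors $(u\mu_i)^a(u\mu_j)^c\sum_{k\ge1}k^{a+c-1}(w_i/w_j)^k$ with $a,c\ge1$, at least one at each vertex;
* one factor $(u\mu_i)^e$ with $e\ge-1$ for each $i$.

The series in an edge factor equals $w_iw_j/(w_i-w_j)^{a+c}$ times a homogeneous polynomial of degree $a+c-2$. So a product that contributes to $u^\chi$ and has $v$ vertex factors has the form $u^\chi\mu^{\mathbf k}\psi(w)$, with $\mathbf k\in\mathbb Z_{\ge0}^\ell$, where:

**(a)** $|\mathbf k|=\chi+v$, and $\psi$ is homogeneous of degree $v$;

**(b)** $\psi/(w_1\cdots w_\ell)$ is a polynomial divided by a product of at most $\chi+\ell-2v$ differences $w_i-w_j$;

**(c)** $\psi=O(w_i^{k_i})$ as $w_i\to\infty$.

Because (4) holds for all integer vectors $\mu$, Lagrange inversion shows that $W=\sum_\mu h_g(\mu)x^\mu$ is a finite linear combination of the rational functions
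$$D_1^{k_1}\cdots D_\ell^{k_\ell}\,(t_1\cdots t_\ell\,\psi),\tag{5}$$
expanded in the region $|w_1|\ll\dots\ll|w_\ell|\ll1$.

Since $W$ is a power series in $w$, the poles on the diagonals $w_i=w_j$ cancel. This leaves poles only at $w_i=1$. By (c), $W\to0$ as any $w_i\to\infty$. Hence $W\in t_1\cdots t_\ell\,\mathbb Q[t_1,\dots,t_\ell]$.

Fix $i$ and work over the field of rational functions in the other variables. Let $\mathcal O$ be the ring of rational functions regular at $w_i=1$, and let $U$ be the span of the $D_i^kt_i$ for $k\ge0$. We have $D_i\mathcal O\subseteq t_i\mathcal O\subseteq U+\mathcal O$. So $U+\mathcal O$ is stable under every $D_j$ and contains each function (5).

The $\mathcal O$-component of $W$ is a polynomial in $t_i$ without constant term that is regular at $t_i=\infty$. It is therefore zero, and $W\in U$.

As this holds for every $i$, we have $W=R(D_1,\dots,D_\ell)\,t_1\cdots t_\ell$ for some polynomial $R$ over $\mathbb Q$. Equivalently,
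$$h_g(\mu)=R(\mu)\prod_i\frac{\mu_i^{\mu_i}}{\mu_i!}\qquad(\mu\in\mathbb Z^\ell_{\ge0}).$$
Now $h_g$ is symmetric and vanishes when some $\mu_i=0$. Therefore $R=\mu_1\cdots\mu_\ell\,P_{g,\ell}$, with $P_{g,\ell}$ a symmetric polynomial.

For the upper bound, count total degrees in $t$. Each $w_i$ has degree $0$, each $1/(w_i-w_j)=t_it_j/(t_i-t_j)$ has degree $1$, and each $D_i$ raises the degree by at most $2$. By (a) and (b),
$$2\deg P_{g,\ell}+3\ell=\deg W\le2(\chi+v)+\ell+(\chi+\ell-2v)=3\chi+2\ell.$$
Thus $\deg P_{g,\ell}\le3g-3+\ell$.

### Step 3. The lower bound

Let $H_{g,\ell}=\sum_{\mu\ge1}h_g(\mu)\prod_ix_i^{\mu_i}/\mu_i$. Whenever $\chi>0$, including when $\ell=1$, this is the polynomial $P_{g,\ell}(D_1,\dots,D_\ell)\prod_i(t_i-1)$.

Call a monomial *full* if it involves every $t_i$. The full part of $H_{g,\ell}$ is $P_{g,\ell}(D_1,\dots,D_\ell)\,t_1\cdots t_\ell$. Its lowest degree $d$ exceeds the lowest degree of $P_{g,\ell}$ by $\ell$. So we must prove
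$$d\ge\chi+\ell-1.\tag{6}$$

**First, $d>\chi$ when $\ell\ge2$.** Replace $w$ by $\lambda w$ and let $\lambda\to\infty$. To leading order, $t_i$ is $-1/w_i$ and $D_i$ is $-\partial/\partial w_i$. By (a), each function (5) equals
$$\pm\lambda^{-\chi-\ell}\,\partial_w^{\mathbf k}\frac{\psi}{w_1\cdots w_\ell}+O(\lambda^{-\chi-\ell-1}).$$
By (b), the displayed coefficient has poles only on diagonals.

On the other hand, the leading term of $W=D_1\cdots D_\ell H_{g,\ell}$ is $\lambda^{-d-\ell}$ times a nonconstant polynomial in the $1/w_i$. Such a polynomial has a pole on some hyperplane $w_i=0$. Hence $d>\chi$.

**Now we prove (6) by induction on $\chi$.** It holds for $\ell=1$ by Step 1, and it is trivial for $(g,\ell)=(0,3)$. Exclude these cases.

Extracting coefficients from $(u\partial_u+\sum_{k>0}\alpha_{-k}\alpha_k)Z=u\Delta Z$ gives the symmetrized cut-and-join equation
$$\Big(\chi+\sum_iD_i\Big)H_{g,\ell}=\sum_{i\ne j}\frac{x_j}{x_i-x_j}D_iH_{g,\ell-1}(x_{\hat\jmath})+S,$$
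where
$$S=\tfrac12\sum_iD_yD_z\Big[H_{g-1,\ell+1}(y,z,x_{\hat\imath})+\sum H_{g_1,|I|+1}(y,x_I)\,H_{g_2,|J|+1}(z,x_J)\Big]_{y=z=x_i}.$$
A hat marks an omitted variable, and we set $y=z=x_i$ after differentiating. The inner sum is over $g_1+g_2=g$ and $I\sqcup J=\{1,\dots,\ell\}\setminus\{i\}$.

Step 1 and Lagrange inversion give $DH_{0,1}=w$ and
$$D_1D_2H_{0,2}+\frac{x_1x_2}{(x_1-x_2)^2}=\frac{t_1t_2w_1w_2}{(w_1-w_2)^2}.$$
Integrating from $x_2=0$, we find
$$D_1H_{0,2}+\frac{x_2}{x_1-x_2}=\frac{t_1w_2}{w_1-w_2}=\frac{t_1^2(t_2-1)}{t_1-t_2}.$$
Let $S'$ be $S$ without the terms containing $H_{0,1}$ or $H_{0,2}$. The equation becomes
$$\Big(\chi+\sum_it_i(t_i-1)\partial_{t_i}\Big)H_{g,\ell}=\sum_{i\ne j}\frac{t_i^2(t_j-1)}{t_i-t_j}D_iH_{g,\ell-1}(x_{\hat\jmath})+S'.$$

The terms $(i,j)$ and $(j,i)$ add up to a polynomial. Full monomials on the right arise only from full monomials of the $H$'s appearing there, all of which have smaller positive $\chi$. Each $D$ raises the lowest degree by at least $1$, as does the displayed fraction.

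By induction, full monomials on the right therefore have degree at least:

* $(\chi+\ell-3)+2$ in the first sum;
* $(\chi+\ell-1)+2$ in the terms with $H_{g-1,\ell+1}$;
* $(\chi+\ell-2)+2$ in the product terms.

The operator on the left preserves the set of variables occurring in a monomial. So the full part of degree $d$ on the left is $\chi-d$ times that of $H_{g,\ell}$. It is nonzero because $d>\chi$. This proves (6), and with it Theorem A. ∎
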